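# A short proof of the first-order eigenvalue expansion for varying bilinear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisterzo, Ognibene, Roychowdhury and Siclari found the first-order expansion of a possibly multiple eigenvalue for a family of bilinear forms on varying Hilbert spaces. Their proof rests on Colin de Verdière's lemma on small eigenvalues. We prove their theorem in full generality in about half a page, using only an eigenvector expansion, Bessel's inequality and a dimension count. The proof also gives explicit constants and a sharper remainder.

## 1. The theorem

We use the setting of [BORS]. For each $\varepsilon\in[0,1]$, let $H_\varepsilon$ be a real Hilbert space, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $Z_\varepsilon\subseteq\mathcal F_\varepsilon\subseteq H_\varepsilon$ be linear subspaces, and let $\mathcal E_\varepsilon$ be a symmetric bilinear form on $\mathcal F_\varepsilon$.

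The restriction of $\mathcal E_\varepsilon$ to $Z_\varepsilon$ is assumed to be closed and to have discrete spectrum. It is normalized as in [BORS, Remark 1.2], so that $\mathcal E_\varepsilon(w,w)\ge\|w\|^2$ on $Z_\varepsilon$. Thus $(Z_\varepsilon,\mathcal E_\varepsilon)$ is a Hilbert space, and the closure of $Z_\varepsilon$ in $H_\varepsilon$ has an orthonormal basis of eigenvectors $e_{\varepsilon,n}\in Z_\varepsilon$:
$$
\mathcal E_\varepsilon(e_{\varepsilon,n},w)=\lambda_{\varepsilon,n}(e_{\varepsilon,n},w)\quad(w\in Z_\varepsilon),
\qquad 1\le\lambda_{\varepsilon,1}\le\lambda_{\varepsilon,2}\le\cdots\to\infty .
$$

Fix an eigenvalue $\lambda=\lambda_{0,N}$ of multiplicity $M$, with $N$ chosen so that
$$
I:=\{n:\lambda_{0,n}=\lambda\}=\{N,\dots,N+M-1\}.
$$
Let $E$ be its eigenspace, with the scalar product of $H_0$, and let $S$ be the unit sphere of $E$. The spaces are linked by given linear maps $L_\varepsilon:E\to\mathcal F_\varepsilon$.

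**The corrector.** For $\varphi\in E$, the corrector $V_\varepsilon\varphi$ is the minimizer of
$$
\tfrac12\mathcal E_\varepsilon(v,v)-\mathcal E_\varepsilon(v,L_\varepsilon\varphi)+\lambda(v,L_\varepsilon\varphi)
\qquad\text{over } v\in L_\varepsilon\varphi+Z_\varepsilon .
$$
Substituting $v=L_\varepsilon\varphi-u$ turns this functional into $\frac12\mathcal E_\varepsilon(u,u)-\lambda(L_\varepsilon\varphi,u)$ plus a constant. By the Riesz representation theorem, the minimizer exists, is unique and is linear in $\varphi$. It is characterized by
$$
u_\varphi:=L_\varepsilon\varphi-V_\varepsilon\varphi\in Z_\varepsilon,
\qquad
\mathcal E_\varepsilon(u_\varphi,w)=\lambda(L_\varepsilon\varphi,w)\quad(w\in Z_\varepsilon).
\tag{1}
$$

Define a bilinear form on $E$ by
$$
h_\varepsilon(\varphi,\psi):=\lambda(V_\varepsilon\varphi,L_\varepsilon\psi).
$$
By (1) it equals $\lambda(L_\varepsilon\varphi,L_\varepsilon\psi)-\mathcal E_\varepsilon(u_\varphi,u_\psi)$, so it is symmetric. Let $\gamma_{\varepsilon,1}\le\dots\le\gamma_{\varepsilon,M}$ be its eigenvalues, and put
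$$
\tau_\varepsilon^2:=\max_i|\gamma_{\varepsilon,i}|,\qquad
\delta_\varepsilon:=\max_{\varphi\in S}\|V_\varepsilon\varphi\|,\qquad
\eta_\varepsilon:=\max_{\varphi\in S}\big|\|L_\varepsilon\varphi\|-1\big| .
$$

The stability assumptions, as $\varepsilon\to0^+$, are the following.

- **(S1)** $\lambda_{\varepsilon,n}\to\lambda_{0,n}$ for every $n$.
- **(S2)** For an orthonormal basis $(\varphi_a)$ of $E$, the matrix $\big((L_\varepsilon\varphi_a,L_\varepsilon\varphi_b)\big)_{a,b}$ tends to the identity. Since $\dim E<\infty$, this says that $\eta_\varepsilon\to0$.
- **(S3)** $\delta_\varepsilon\to0$.

**Theorem 1** ([BORS, Theorem 1.3]). *Under (S1)–(S3), for $i=1,\dots,M$,*
$$
\lambda_{\varepsilon,N+i-1}=\lambda+\gamma_{\varepsilon,i}+O(\delta_\varepsilon^2)+o(\tau_\varepsilon^2)\qquad\text{as }\varepsilon\to0^+ .
$$

## 2. Earlier proofs and what is new

**Earlier proofs.** The only proof of Theorem 1 in this generality that I know is the one in [BORS, §2]. It has four stages.

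1. It shows that $\varphi\mapsto u_\varphi$ is injective, which gives an $M$-dimensional trial space.
2. It compares the true eigenvalues with the Ritz values of that space. This uses the lemma on small eigenvalues of Colin de Verdière [CdV], quoted in the version proved in [ALM1].
3. It computes the form on the trial space.
4. It compares the Ritz values with the $\gamma_{\varepsilon,i}$, by inverting a Gram matrix and perturbing matrix eigenvalues.

The same lemma is the tool used for multiple eigenvalues in the recent papers [FLO] and [FRS].

Two special cases have proofs that do not quote that lemma. Bisterzo and Siclari [BS, Theorem 3.1] treat $M=1$ in $L^2$ spaces, using resolvent estimates and an approximation of the perturbed eigenfunction. Abatangelo, Léna and Musolino [ALM2, §2] treat multiple Dirichlet eigenvalues of a planar domain with a small hole. They project $u_\varphi$ onto the perturbed spectral subspace and bound the discarded part by a multiple of $\|V_\varepsilon\varphi\|$. They then prove that the resulting map is bijective and study a generalized eigenvalue problem on $E$.

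Related abstract expansions, under different hypotheses, are due to Kozlov and Thim [KT].

**What is new.** We give a direct proof of Theorem 1. It compares $\lambda_{\varepsilon,N+i-1}-\lambda$ with $\gamma_{\varepsilon,i}$ by evaluating one scalar inequality at two vectors. It needs no intermediate eigenvalue problem, no injectivity or bijectivity statement, no approximation of eigenvectors, and no perturbation theorem for operators or matrices. It yields the following stronger statement, for fixed $\varepsilon$.

**Theorem 2.** *Fix $\varepsilon$ and $g>0$, and put $d_n:=\lambda_{\varepsilon,n}-\lambda$. Suppose that*
$$
|d_n|\le g\quad(n\in I),\qquad |d_n|\ge g\quad(n\notin I),\qquad \eta_\varepsilon+\delta_\varepsilon\le\tfrac14 .
\tag{2}
$$
*Then, with $C:=\lambda+2\lambda^2/g$, for $i=1,\dots,M$,*
$$
\big|\lambda_{\varepsilon,N+i-1}-\lambda-\gamma_{\varepsilon,i}\big|
\le 4(\eta_\varepsilon+\delta_\varepsilon)\,|\gamma_{\varepsilon,i}|+2C\delta_\varepsilon^2 .
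\tag{3}
$$

*Theorem 2 implies Theorem 1.* Let $g$ be half the distance from $\lambda$ to the other limit eigenvalues. Since $d_n$ is nondecreasing in $n$, assumptions (S1)–(S3) give (2) for all small $\varepsilon$. Since $|\gamma_{\varepsilon,i}|\le\tau_\varepsilon^2$, the right side of (3) is $o(\tau_\varepsilon^2)+O(\delta_\varepsilon^2)$.

**Credit for the ingredients.** Bounding distant spectral terms by a squared residual is the idea behind the Temple–Kato inequality [K]; see also [S, §6]. The dimension count is the one used to prove the Courant–Fischer theorem. Identity (4) below, for the single index $n=N$, is used in [BS]. The proof does not quote any of these results.

## 3. Proof of Theorem 2

Drop the index $\varepsilon$ and put $k:=N+i-1$.

**Step 1: one inequality.** Let $\varphi\in E$ and expand $u_\varphi=\sum_n c_ne_n$ in $H$. The coefficients $c_n=(u_\varphi,e_n)$ are linear in $\varphi$. Take $w=e_n$ in (1) and use $L\varphi=u_\varphi+V\varphi$. This gives
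$$
d_nc_n=\lambda(V\varphi,e_n).
\tag{4}
$$
Hence $h(\varphi,\varphi)=\lambda\|V\varphi\|^2+\lambda(V\varphi,u_\varphi)=\lambda\|V\varphi\|^2+\sum_n d_nc_n^2$, and so
$$
h(\varphi,\varphi)-d_k\|u_\varphi\|^2=\lambda\|V\varphi\|^2+\sum_n(d_n-d_k)c_n^2 .
$$
For $n\notin I$, (2) gives $|d_n-d_k|\le2|d_n|\le 2d_n^2/g$. By (4) and Bessel's inequality, $\sum_n d_n^2c_n^2\le\lambda^2\|V\varphi\|^2$. Therefore
$$
\Big|\,h(\varphi,\varphi)-d_k\|u_\varphi\|^2-\sum_{n\in I}(d_n-d_k)c_n^2\,\Big|\le C\|V\varphi\|^2 .
\tag{5}
$$

**Step 2: two vectors.** Let $f_1,\dots,f_M$ be an orthonormal eigenbasis of $h$, corresponding to $\gamma_1\le\dots\le\gamma_M$.

The $i$-dimensional span of $f_1,\dots,f_i$ contains a unit vector $\varphi$ satisfying the $i-1$ linear conditions $c_n=0$ for $N\le n<k$. For this vector, $h(\varphi,\varphi)\le\gamma_i$ and the sum in (5) is nonnegative.

Likewise, the span of $f_i,\dots,f_M$ contains a unit vector $\psi$ whose coefficients satisfy the $M-i$ conditions $c_n=0$ for $k<n\le N+M-1$. For this vector, $h(\psi,\psi)\ge\gamma_i$ and the sum in (5) is nonpositive.

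Applying (5) to $\varphi$ and to $\psi$ gives
$$
d_k\|u_\varphi\|^2\le\gamma_i+C\delta^2,
\qquad
d_k\|u_\psi\|^2\ge\gamma_i-C\delta^2 .
\tag{6}
$$
By the triangle inequality, $\|u_\varphi\|$ and $\|u_\psi\|$ differ from $1$ by at most $\eta+\delta\le\frac14$. If $|t-1|\le\frac14$, then $t^{-2}\le2$ and $|t^{-2}-1|\le4|t-1|$. Dividing the two inequalities in (6) by the squared norms therefore gives (3). ∎

This completes the proof of Theorem 1 as well.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. The size of the remainder

By Cauchy–Schwarz, $|\gamma_{\varepsilon,i}|\le\lambda(1+\eta_\varepsilon)\delta_\varepsilon$. Under (S1)–(S3), inequality (3) thus gives
$$
\lambda_{\varepsilon,N+i-1}=\lambda+\gamma_{\varepsilon,i}+O\big(\eta_\varepsilon|\gamma_{\varepsilon,i}|+\delta_\varepsilon^2\big).
\tag{7}
$$
The term $o(\tau_\varepsilon^2)$ in Theorem 1 refers to the largest of the $|\gamma_{\varepsilon,j}|$. Its replacement in (7) refers only to the branch in question, and it vanishes when $L_\varepsilon$ is isometric on $E$.

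Neither error term in (7) can be dropped. To see this, take $H_\varepsilon=\ell^2$ with its standard basis $(e_n)$, and let $Z_\varepsilon=\mathcal F_\varepsilon=\{x:\sum nx_n^2<\infty\}$. Put
$$
\mathcal E_\varepsilon(x,x)=(1+t)x_1^2+\sum_{n\ge2}nx_n^2,
\qquad L_\varepsilon e_1=ae_1+se_2,
$$
where $t,a,s$ depend on $\varepsilon$ as specified below. Take $N=M=1$, so that $\lambda=1$. The eigenvalue shift is $t$, and (1) gives
$$
V_\varepsilon e_1=\frac{at}{1+t}\,e_1+\frac s2\,e_2,
\qquad
\gamma_{\varepsilon,1}=\frac{a^2t}{1+t}+\frac{s^2}2 .
$$

- If $t=0$, $s=\varepsilon$ and $a=\sqrt{1-\varepsilon^2}$, then $\eta_\varepsilon=0$ and $t-\gamma_{\varepsilon,1}=-2\delta_\varepsilon^2$.
- If $t=\varepsilon^2$, $s=0$ and $a=1+\varepsilon$, then $t-\gamma_{\varepsilon,1}\sim-2\varepsilon^3\sim-2\eta_\varepsilon\gamma_{\varepsilon,1}$, whereas $\delta_\varepsilon^2\sim\varepsilon^4$.

### 4.2. Branches of different orders

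The error $\delta_\varepsilon^2$ may exceed the smallest branches. However, (5) involves only the corrector of the chosen vector, so the same proof can resolve these branches too.

**Corollary 3.** *Assume (S1)–(S3). Suppose also that $\|V_\varepsilon\varphi\|^2\le\omega_\varepsilon|h_\varepsilon(\varphi,\varphi)|$ for all $\varphi\in E$, where $0\le\omega_\varepsilon\to0$. Then*
$$
\lambda_{\varepsilon,N+i-1}-\lambda=(1+o(1))\,\gamma_{\varepsilon,i}\qquad(i=1,\dots,M).
\tag{8}
$$

*Proof.* Bound the right side of (5) by $C\omega_\varepsilon|h(\varphi,\varphi)|$. Once $C\omega_\varepsilon\le1$, both functions $t\mapsto t\pm C\omega_\varepsilon|t|$ are nondecreasing. Step 2 then gives (6), and hence (3), with the term $\delta_\varepsilon^2$ replaced by $\omega_\varepsilon|\gamma_{\varepsilon,i}|$. ∎

The extra hypothesis is automatic when the perturbation only shrinks the form domain. Branchwise results of this kind are known for small planar Dirichlet holes [ALM2] and for Galerkin approximation [BO].

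**Corollary 4.** *Suppose that $H_\varepsilon=H_0$, $Z_\varepsilon\subseteq\mathcal F_\varepsilon=Z_0$, $\mathcal E_\varepsilon=\mathcal E_0$ and $L_\varepsilon\varphi=\varphi$. Then*
$$
h_\varepsilon(\varphi,\varphi)=\min_{w\in Z_\varepsilon}\mathcal E_0(\varphi-w,\varphi-w),
$$
*and (S1) alone implies (8).*

*Proof.* We work in the Hilbert space $(Z_0,\mathcal E_0)$. Since $\mathcal E_0(\varphi,w)=\lambda(\varphi,w)$ for all $w\in Z_0$, equation (1) says that $u_\varphi$ is the orthogonal projection of $\varphi$ onto $Z_\varepsilon$. Hence
$$
h_\varepsilon(\varphi,\varphi)=\mathcal E_0(V_\varepsilon\varphi,\varphi)=\mathcal E_0(V_\varepsilon\varphi,V_\varepsilon\varphi)\le\lambda\|\varphi\|^2 ,
$$
which proves the first claim.

Let $\omega_\varepsilon$ be the supremum of $\|v\|^2$ over all $v\in Z_0$ that satisfy $\mathcal E_0(v,v)=1$ and are $\mathcal E_0$-orthogonal to $Z_\varepsilon$. Put $\omega_\varepsilon=0$ if there is no such $v$. Then $\|V_\varepsilon\varphi\|^2\le\omega_\varepsilon h_\varepsilon(\varphi,\varphi)$ and $\delta_\varepsilon^2\le\lambda\omega_\varepsilon$, while $\eta_\varepsilon=0$. By Corollary 3, it suffices to show that $\omega_\varepsilon\to0$.

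We use Ky Fan's inequality [F]. If $K$ is a compact nonnegative self-adjoint operator and $v_1,\dots,v_r$ are orthonormal, then $\sum_a\langle Kv_a,v_a\rangle$ is at most the sum of the $r$ largest eigenvalues of $K$.

Define $K$ on $(Z_0,\mathcal E_0)$ by $\mathcal E_0(Kx,y)=(x,y)$. It is compact, with eigenvalues $1/\lambda_{0,n}$. For $v$ as above, the vectors $v$ and $\lambda_{\varepsilon,n}^{-1/2}e_{\varepsilon,n}$, $n\le m$, are $\mathcal E_0$-orthonormal. Thus
$$
\|v\|^2+\sum_{n=1}^m\frac1{\lambda_{\varepsilon,n}}\le\sum_{n=1}^{m+1}\frac1{\lambda_{0,n}} .
$$
By (S1), $\limsup_{\varepsilon\to0^+}\omega_\varepsilon\le1/\lambda_{0,m+1}$. Now let $m\to\infty$. ∎
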